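\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cv}{\boldsymbol{c}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Gn}{G_{\mathrm{naive}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bulk}{\mathcal{B}}
\newcommand{\good}{\mathcal{G}}

\title{Asymptotic enumeration of regular multigraphs\\ with arbitrary multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ and $J^*$ be any finite sets of nonnegative integers. We count the
$k$-regular multigraphs on $n$ vertices whose non-loop edges have multiplicities
in $J$ and whose loops have multiplicities in $J^*$, with no restriction on
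$k=k(n)$. For even $n$ the count is asymptotic to an explicit integral over a
sphere in $\mathbb{R}^J$; for odd $n$ the same formula holds with an additive
error. When the common multiplicities generate the integers, the integral is a
universal constant times its peak value. We deduce that the correction to the
na\"\i ve independence estimate is independent of the density only for simple
graphs. Gaps in $J$ produce new behaviour: for $J=\{0,2,3\}$ there is a phase
transition of Curie--Weiss type at $k=2n^{1/3}$. The proof counts
edge-colourings of $K_n$ with given colour degrees by deleting one vertex at a
time.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G=G(n,k,J,J^*)$ be the number of symmetric $n\times n$ matrices $(a_{ij})$
with off-diagonal entries in $J$, diagonal entries in $J^*$, and
$2a_{ii}+\sum_{j\ne i}a_{ij}=k$ for all $i$. These are the $k$-regular
multigraphs with the permitted multiplicities. By subtracting the least elements
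we may assume that $0\in J$ and $0\in J^*$.

Greenhill and McKay~\cite{GM} found the asymptotic value of $G$ when $1\in J$ and
$k=o(n^{1/2})$. Their answer is a constant multiple of the na\"\i ve estimate
which treats the row sums as independent. They doubted whether such a formula
survives at higher densities for general $J$. In this paper we remove both of
their conditions, for finite $J$ and $J^*$.

Put $N=n-1$ and $q=|J|\ge2$. For $\xi\in\mathbb{R}^J$ define
\[
 P(\xi)=[t^k]\,\Bigl(\sum_{m\in J}\xi_mt^m\Bigr)^{\!N}\sum_{l\in J^*}t^{2l}.
\]
This homogeneous polynomial lists the ways to fill one row. We assume that it is
not identically zero, as otherwise $G=0$. Write $\xi^+$ for the vector
$(|\xi_m|)$ and $|\xi|$ for the Euclidean norm. Define
\[
 \gamma(\xi)=I+\frac{|\xi|^2}{N}\,\nabla^2\log|P(\xi)|,\qquad
 W(\xi)=\exp\Bigl(\frac{q-1-\tr\gamma(\xi)^2}{4}\Bigr),\qquad
 \Phi=\max_{|\xi|=1}P(\xi).
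\]
Note that $0<W\le e^{q/4}$. For a function $f$, let
$\langle f\rangle=\int f\,d\xi\big/\int\xi_0^{nN}\,d\xi$, where both integrals
are over the unit sphere in $\mathbb{R}^J$. Our main result is as follows.

\begin{theorem}\label{main}
Fix finite sets $J,J^*\subset\mathbb{N}$ containing $0$. As $n\to\infty$,
uniformly over all $k$,
\[
 G=\langle P^nW\rangle+o\bigl(\langle P(\xi^+)^n\rangle\bigr).
\]
If $n$ is even then $G\sim\langle P^nW\rangle$, and $G=n^{O(1)}\Phi^n$.
\end{theorem}

The quantity $\Phi^n$ is the Bethe approximation of statistical physics.
Theorem~\ref{main} does not assume that the maximum $\Phi$ is unique or
nondegenerate, so it remains valid at phase transitions.

We evaluate the integral in two situations. Let $J(z)=\sum_{m\in J}z^m$, define
$J^*(z)$ likewise, and let $z>0$ satisfy
\begin{equation}\label{zdef}
 N\,\frac{zJ'(z)}{J(z)}+2\,\frac{z{J^*}'(z)}{J^*(z)}=k .
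\end{equation}
Let $\kappa_1,\kappa_2,\ldots$ be the cumulants of the distribution
$\pi_m=z^m/J(z)$ on $J$, and put $\psi=(\sqrt{\pi_m}\,)_{m\in J}$. The na\"\i ve
estimate of~\cite[Section 5]{GM} is exactly $\Gn=P(\psi)^n$. Call $m$
\emph{common} if $n\pi_m\ge\log^2n$.

\begin{theorem}\label{universal}
Suppose that $kn$ is even and that the differences between common multiplicities
have greatest common divisor $1$. Then
\[
 G\sim\sqrt2\,e^{1/4}\,\Phi^n .
\]
If also $k/n$ tends to a limit in $(0,\max J)$, then
\[
 G\sim\sqrt2\,\exp\Bigl(\frac12+\frac{\kappa_4}{8\kappa_2^2}
        -\frac{\kappa_3^2}{8\kappa_2^3}\Bigr)\Gn .
\]
This factor is independent of the limit only when $J=\{0,1\}$.
\end{theorem}

Suppose that $\gcd J=1$. Let $a$ be the least positive element of $J$, and let
$b$ be least such that $J\cap[0,b]$ has greatest common divisor $1$. Then the
first hypothesis holds from $k=Cn^{1-a/b}(\log n)^{2a/b}$ up to the corresponding
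threshold at the top of the range. Below the threshold the behaviour is
different, as the simplest example shows. Let $R(n,d)$ be the number of simple
$d$-regular graphs on $n$ vertices, and let $[x]_j$ be the falling factorial.

\begin{theorem}\label{transition}
Let $J=\{0,2,3\}$, $J^*=\{0\}$ and $k=2d$, with $n$ even. Suppose that
$\beta=[d]_3/(d^{3/2}n^{1/2})$ tends to $b\in(0,\infty)$.
\begin{itemize}\itemsep=0pt
\item[(a)] If $b<1$ then $G\sim\frac12\bigl(F(b)+F(-b)\bigr)R(n,d)$, where
$F(b)=(1-b)^{-1/2}e^{-b/2-b^2/4}$.
\item[(b)] If $n^{1/2}(\beta-1)\to t\in\mathbb{R}$ then
\[
 G\sim\frac{e^{-3/4}\,n^{1/4}}{2\sqrt{2\pi}}\,R(n,d)
      \int_{-\infty}^{\infty}e^{ty^2/2-y^4/12}\,dy .
\]
\item[(c)] If $b>1$ then
$n^{-1}\log\bigl(G/R(n,d)\bigr)\to
 \max_y\bigl(\log\cosh(\sqrt b\,y)-y^2/2\bigr)>0$.
\end{itemize}
In all three cases $G/\Gn=e^{\Theta(n)}$.
\end{theorem}

The paper is organised as follows. Earlier work is discussed in
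Section~\ref{ss:history}. Section~\ref{s:colouring} states an enumeration theorem
for edge-colourings of $K_n$, which is proved in Section~\ref{s:deleting}. We
deduce Theorem~\ref{main} in Section~\ref{s:multigraphs}, and
Theorems~\ref{universal} and~\ref{transition} in Section~\ref{s:naive}. Implied
constants may depend on $q$, $J$ and $J^*$.

\subsection{History}\label{ss:history}

Simple regular graphs were counted by Bender and Canfield~\cite{BC} for bounded
degree, by McKay and Wormald~\cite{MW91,MW90} for $k=o(n^{1/2})$ and for
$\min\{k,n-k\}>cn/\log n$, and by Liebenau and Wormald~\cite{LW} in the remaining
range. Isaev and McKay~\cite{IM} recently obtained an asymptotic expansion. For
multigraphs, apart from~\cite{GM}, the dense case was treated for
$J=J^*=\{0,1\}$ in~\cite{Loopy} and for $J=\mathbb{N}$, $J^*=\{0\}$
in~\cite{MM}. Unlike~\cite{GM}, we do not consider infinite $J$ or irregular row
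sums.

Integrals of bounded dimension have been used to count regular graphs by Evnin
and Horinouchi~\cite{EH}, and edge-coloured regular graphs of fixed degree by
Borinsky, Meroni and Wiesmann~\cite{BMW}. The connection between the Bethe
approximation and averages over random host graphs is also known; see
Vontobel~\cite{Von}. Our greedy process is a relative of the sequential sampler
of Chen, Diaconis, Holmes and Liu~\cite{CDHL}, and our upper bound exposes
vertices in random order, as in Radhakrishnan~\cite{Rad}. The switching in
Lemma~\ref{balanced} is a form of the Curveball trade~\cite{Strona}.

\section{The colouring theorem}\label{s:colouring}

Let $C$ be a set of $q$ colours. A \emph{profile} on $n$ vertices is an array
$\cv=(c_{vm})$ of nonnegative integers such that $\sum_mc_{vm}=N$ for each vertex
$v$, and $M_m=\sum_vc_{vm}$ is even for each colour $m$. The vector
$c_v=(c_{vm})_{m\in C}$ is the \emph{type} of $v$. Let $K(\cv)$ be the number of
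colourings of the edges of $K_n$ in which $v$ meets $c_{vm}$ edges of colour $m$,
for all $v,m$. We compare this with
\[
 \Kt(\cv)=\frac{\prod_m(M_m-1)!!}{(nN-1)!!}\,\prod_v\binom{N}{c_v},
 \qquad\text{writing}\quad h(\cv)=\frac{K(\cv)}{\Kt(\cv)} .
\]
Here $\binom{N}{c_v}$ is a multinomial coefficient. Thus $\Kt$ is the expected
number of colourings when $K_n$ is replaced by a random $N$-regular pairing.
Since $K\le q^{n^2}$, Stirling's formula gives the crude bound
\begin{equation}\label{crude}
 \log h(\cv)\le O(n^2).
\end{equation}

Put $d_m=M_m/n$. We say that $\cv$ is \emph{$\lambda$-balanced} if
$|c_{vm}-d_m|\le\lambda(1+\sqrt{d_m}\,)$ for all $v,m$. For colours with $M_m>0$,
define
\[
 x_{vm}=\frac{c_{vm}-d_m}{\sqrt{d_m}},\qquad
 \gamma=\gamma(\cv)=\frac1n\sum_vx_vx_v^{T} .
\]
For $D\subseteq C$, let $\gamma_D$ be the corresponding principal submatrix, and
put $\Theta_D=\frac14(\tr\gamma_D^2-|D|+1)$ and $\Theta=\Theta_C$. Finally, let
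$\mu=\min\{n,\min_mM_m\}$.

\begin{theorem}\label{colour}
Fix $q$ and $\eta>0$. If $\mu\ge n^\eta$ and $\cv$ is $\mu^{1/200}$-balanced,
then $h(\cv)=\exp(-\Theta+o(1))$ uniformly as $n\to\infty$.
\end{theorem}

For two colours this is the formula of~\cite{MW90,LW}. For regular profiles it is
the case of boundedly many factors in a conjecture of Hasheminezhad and
McKay~\cite{HM}. We must also allow colours which are hardly used.

\begin{theorem}\label{rare}
Fix $q$ and $0<\theta\le10^{-3}$. Let $\cv$ be $n^\theta$-balanced. Suppose that
$C=R\cup D$, where $M_m\le n^{2\theta}$ for $m\in R$ and $M_m\ge n^{1000\theta}$
for $m\in D$. Then, uniformly,
\[
 h(\cv)=S_R(\cv)\exp(-\Theta_D+o(1)).
\]
Here $S_R(\cv)$ is the probability of obtaining a simple graph when the
half-edges of each colour in $R$ are paired independently at random.
\end{theorem}

The analytic input to both theorems is the next lemma.

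\begin{lemma}\label{polar}
Let $u_1,\ldots,u_N$ be probability vectors on $C$ whose mean $\bar u$ has
positive entries, and let $c\in\mathbb{N}^C$ have sum $N$. Put
\[
 x_m=\frac{c_m-N\bar u_m}{\sqrt{N\bar u_m}},\quad
 \Gamma_{ml}=\sum_v\frac{(u_{vm}-\bar u_m)(u_{vl}-\bar u_l)}
                         {\sqrt{\bar u_m\bar u_l}},\quad
 \delta=\frac{2\|\Gamma\|(1+|x|^2)}N .
\]
If $\delta\le\frac14$, then
$Q=[z^c]\prod_v(u_v\cdot z)\big/[z^c](\bar u\cdot z)^N$ equals
$1+Q_2+O(\delta^{3/2})$, where
\[
 Q_2=-\frac1{2(N-1)}\Bigl(x^T\Gamma x-\sum_m\Gamma_{mm}\frac{c_m}{N\bar u_m}\Bigr)
    =O(\delta).
\]
\end{lemma}

\begin{proof}
Write $\varphi=\bar u\cdot z$ and $y_v=(u_v-\bar u)\cdot z$, so that
$\sum_vy_v=0$. Define the polynomial
$Q(t)=[z^c]\prod_v(\varphi+ty_v)/[z^c]\varphi^N$. Its first three coefficients
are $1$, $0$ and $Q_2$, the last coming from $-\frac12\varphi^{N-2}\sum_vy_v^2$.
By Cauchy's estimates it suffices to show that $Q(t)=O(1)$ when $|t|^2=1/\delta$.

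Integrate over the torus $z_m=c_me^{i\theta_m}/(N\bar u_m)$, and put
$\kappa=1-|\varphi|^2$. Since $u_v-\bar u$ has sum zero,
\[
 \sum_v|y_v|^2\le\|\Gamma\|\sum_m\bar u_m|z_m-\varphi|^2
   =\|\Gamma\|\,(|x|^2/N+\kappa).
\]
The inequality of arithmetic and geometric means now gives
\[
 \prod_v|\varphi+ty_v|\le\Bigl(|\varphi|^2+\frac{|t|^2}N\sum_v|y_v|^2\Bigr)^{N/2}
 \le e^{(1-N\kappa)/4}.
\]
If $c_l$ is the largest entry of $c$, then
$N\kappa\ge(2/q)\sum_mc_m(1-\cos(\theta_m-\theta_l))$. Hence the mean of
$e^{-N\kappa/4}$ over the torus is $O\bigl(\prod_{m\ne l}(1+c_m)^{-1/2}\bigr)$.
By Stirling's formula, this is the order of
$\prod_m|z_m|^{c_m}\cdot[z^c]\varphi^N=\binom Nc\prod_m(c_m/N)^{c_m}$.
\end{proof}

\section{Deleting vertices}\label{s:deleting}

A \emph{star} at a vertex $a$ is a map $s$ from the other vertices to $C$ which
takes each value $m$ exactly $c_{am}$ times. Let $\cv-s$ be obtained by deleting
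$a$ and subtracting $1$ from each $c_{v,s(v)}$. Arrays with a negative entry have
$K=\Kt=0$. Then $K(\cv)=\sum_sK(\cv-s)$, and we define
\[
 \rho_a=\sum_s\Kt(\cv-s)/\Kt(\cv).
\]
We use two kinds of random step. In both, $a$ is chosen uniformly. In a
\emph{true step} we have a fixed colouring with profile $\cv$, and $s$ is its
star at $a$. In a \emph{greedy step}, $s$ is chosen with probability proportional
to $\Kt(\cv-s)$, that is, to $\prod_vc_{v,s(v)}$.

\subsection{One step}

Suppose that $\cv$ is $O(\lambda)$-balanced, where $\lambda\ge2$ and
$\lambda^{100}=O(\mu)$, and that $\mu$ is large. Define
\[
 \omega_a=\frac1n+\sum_{m:\,d_m<1}\frac{c_{am}}{M_m}.
\]
The mean of $\omega_a$ over $a$ is $O(1/n)$. Considering the cases $d_m\ge1$ and
$d_m<1$ separately, we find that
\begin{equation}\label{basic}
 \omega_a,\ \frac{c_{am}}{M_m}=O(\lambda/\mu),\quad
 \frac{c_{am}}{M_m}=O(\lambda\omega_a),\quad
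 |x_a|^2=O(\lambda^2n\omega_a),\quad \|\gamma\|=O(\lambda^2).
\end{equation}
Let $p_m=d_m/N$ and $\Pi=I-\sqrt p\sqrt p^{\,T}$. This is a projection of rank
$q-1$, and $\gamma\Pi=\gamma$.

\begin{lemma}\label{step}
Under these assumptions the following hold.
\begin{itemize}\itemsep=0pt
\item[(a)] $\log\rho_a=\ell_a+O(\lambda^6\omega_a^{3/2})$, where
$\ell_a=O(\lambda^4\omega_a)$ and the mean of $\ell_a$ over $a$ is
$-(\tr\gamma^2-\tr\gamma)/(2n)$.
\item[(b)] In a greedy step, for $j\le\lambda$ distinct vertices $v_i\ne a$,
\[
 \Pr\bigl(s(v_1)=\cdots=s(v_j)=m\mid a\bigr)
 =\bigl(1+O(\lambda^5\omega_a)\bigr)\,[c_{am}]_j\prod_i\frac{c_{v_im}}{M_m}.
\]
\item[(c)] Let $\gamma'=\gamma(\cv-s)$. Then
$\|\gamma'-\gamma\|=O(\lambda^2/\sqrt\mu\,)$. For both kinds of step,
\[
 \E\gamma'=\gamma+\frac{\Pi-\gamma}n+O\Bigl(\frac{\lambda^{10}}{n\sqrt\mu}\Bigr).
\]
For a greedy step, $\E\|\gamma'-\gamma\|^2=O\bigl(\lambda^{10}/(n\mu)\bigr)$.
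\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{polar} with $c=c_a$ and $u_v=c_v/N$ for $v\ne a$. Then
$N\bar u_m=(M_m-c_{am})/N$, and direct calculation gives
\[
 \rho_a=\frac{Q}{g(nN,N)}\prod_mg(M_m,c_{am}),\qquad
 g(M,c)=\frac{(M-c)^c}{(M-1)(M-3)\cdots(M-2c+1)}.
\]
We have $\log g(M,c)=c(c^2-1)/(6(M-c)^2)+O(c^5/M^4)$. Hence
$\log g(M_m,c_{am})=d_m/(6n^2)+O(\lambda^5\omega_a^{3/2})$ for every $m$. The
main terms sum to $N/(6n^2)$, which cancels against $\log g(nN,N)$.
By~\eqref{basic}, $N\bar u_m=d_m(1+O(\lambda\omega_a))$,
$\Gamma=\gamma+O(\lambda^3\omega_a)$ and $\delta=O(\lambda^4\omega_a)$.
So (a) holds with
$\ell_a=-\bigl(x_a^T\gamma x_a-\sum_m\gamma_{mm}c_{am}/d_m\bigr)/(2n)$.

(b) Let $\bar u'$ and $Q'$ correspond to the $N-j$ remaining vertices and the
vector $c'$ obtained from $c_a$ by subtracting $j$ from $c_{am}$. The probability
equals
\[
 \frac{[c_{am}]_j}{[N]_j}\,\prod_i\frac{u_{v_im}}{\bar u_m}\,
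 \prod_l(1+t_l)^{c'_l}\;\frac{Q'}Q,\qquad t_l=\bar u'_l/\bar u_l-1 .
\]
Both $Q$ and $Q'$ are $1+O(\lambda^4\omega_a)$ by Lemma~\ref{polar}. Also
$t_l=O\bigl(j\lambda(1+\sqrt{d_l})/M_l\bigr)$ and $\sum_l\bar u_lt_l=0$.
Therefore the logarithm of the product over $l$ is
$\sum_l(c'_l-N\bar u_l)t_l+O(\sum_lc'_lt_l^2)=O(\lambda^5\omega_a)$, and (b)
follows.

Averaging the case $j=1$ over $a$, we obtain
\begin{equation}\label{marginal}
 \Pr(a\ne v,\ s(v)=m)=\frac{c_{vm}}n
  \Bigl(1+O\Bigl(\frac{\lambda^6}{\sqrt{\mu(1+d_m)}}\Bigr)\Bigr).
\end{equation}
Indeed, the relative error is $O(\lambda^6/n)$ if $d_m\ge1$, and
$O(\lambda^6/\mu)$ otherwise. For a true step, \eqref{marginal} holds without
error.

(c) Put $Z_{ml}=d_l^{-1/2}\sum_{v:\,s(v)=l}x_{vm}$. Recomputing the covariance
matrix after the deletion gives
\begin{align*}
 \gamma'_{ml}&=\bigl(\gamma_{ml}+\Delta_{ml}/n\bigr)
   (1-2c_{am}/M_m)^{-1/2}(1-2c_{al}/M_l)^{-1/2},\\
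 \Delta&=-x_ax_a^T-Z-Z^T+\operatorname{diag}(c_{am}/d_m)-\sqrt p\sqrt p^{\,T}
   +O\bigl(|x_a|/\sqrt n+|x_a|^2/n\bigr).
\end{align*}
By the Cauchy--Schwarz inequality, $Z_{ml}^2\le n\gamma_{mm}c_{al}/d_l$. So
$\|\Delta\|=O(\lambda^2n/\sqrt\mu\,)$, which gives the first claim.
By~\eqref{marginal} and Cauchy--Schwarz, $\E Z=\gamma+O(\lambda^8/\sqrt\mu\,)$.
Thus $\E\Delta=\Pi-3\gamma+O(\lambda^8/\sqrt\mu\,)$. Since $c_{am}/M_m$ has mean
$1/n$, the two normalising factors contribute $2\gamma/n$, and the second claim
follows.

For the third, let $X=\max_vx_{vm}^2=O(\lambda^3n/\mu)$, and note that
$\sum_vx_{vm}c_{vl}/M_l=\gamma_{ml}/\sqrt{d_l}$ and
$c_{al}\max_vc_{vl}/M_l=O(\lambda^2)$. Part (b) with $j=1,2$ gives
\[
 \E(Z_{ml}^2\mid a)=O\Bigl(\lambda^2X\,\frac{c_{al}}{d_l}
   +\lambda^5X\,\frac{c_{al}^2\omega_a}{d_l}
   +\gamma_{ml}^2\,\frac{c_{al}^2}{d_l^2}\Bigr).
\]
The three fractions have means $1$, $O(\lambda^2)$ and $O(\lambda n/\mu)$
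respectively. Hence $\E Z_{ml}^2=O(\lambda^{10}n/\mu)$. The other terms of
$n(\gamma'-\gamma)$ have the same bound on their mean squares, by~\eqref{basic}.
\end{proof}

\subsection{Many steps}

Let $\cv$ satisfy the hypotheses of Theorem~\ref{colour}. From now on $p$, $\Pi$,
$\mu$ and $\Theta$ refer to this initial profile. The \emph{true process} chooses
a uniformly random colouring with profile $\cv$ and then makes true steps. The
\emph{greedy process} makes greedy steps. Let $\cv^r$ be the profile when $r$
vertices remain, and put $\gamma^r=\gamma(\cv^r)$. Define
\[
 \mu_r=\min\{r,\ r(r-1)\min_mp_m\},\qquad\lambda_r=\mu_r^{1/100}.
\]
Then $\mu_r/r$ is nondecreasing and $\mu_r/(r(r-1))$ is nonincreasing. Call
$\cv^r$ \emph{good} if, for all $v$ and $m$,
\[
 |c^r_{vm}-p_m(r-1)|\le\lambda_r(1+\sqrt{p_mr}\,),\qquad
 \Bigl|\frac{M^r_m}{p_mr(r-1)}-1\Bigr|\le\mu_r^{-1/3}.
\]
Lemma~\ref{step} applies to good profiles. Stop each process at the first profile
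which is not good, or at a chosen size $r_0$. Let $\tau$ be the final size, and
let $\good$ be the event that all profiles down to size $r_0$ are good. Write
$\prod\rho$ for the product of the values $\rho_a$ along the trajectory. The
definitions give
\begin{equation}\label{change}
 h(\cv)=\E_{\rm greedy}\bigl(h(\cv^\tau)\textstyle\prod\rho\bigr),\qquad
 \displaystyle\frac{\Pr_{\rm true}}{\Pr_{\rm greedy}}
   =\frac{h(\cv^\tau)\prod\rho}{h(\cv)} ,
\end{equation}
where the second identity holds for each trajectory, provided that $K(\cv)>0$.

\begin{lemma}\label{many}
Fix $0<\theta\le1$. Suppose that $\mu_{r_0}$ is large,
$\mu_{r_0}\ge r_0^\theta/2$ and $(r_0/n)\mu^{1/50}\to0$. Let $\eps$ denote any
quantity which is $O(\mu_{r_0}^{-1/10})+o(1)$.
\begin{itemize}\itemsep=0pt
\item[(a)] With probability $1-\eps$, the greedy process satisfies $\good$,
$\sum\log\rho=-\Theta+\eps$ and $\|\gamma^{r_0}-\Pi\|=\eps$.
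\item[(b)] If $K(\cv)>0$, the true process satisfies
$\|\E\one_\good(\gamma^{r_0}-\Pi)\|=\eps$ and
\[
 \log h(\cv)+\Theta\le\E\bigl(\one_\good\log h(\cv^{r_0})\bigr)+\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use Freedman's inequality~\cite{Fre}: a martingale with increments at most $b$
and total conditional variance at most $V$ moves by $t$ with probability at most
$2\exp(-t^2/(2V+2bt))$. We first show that, in either process,
\begin{equation}\label{fail}
 \Pr(\text{the first profile which is not good has size }r)
   =O\bigl(re^{-\Omega(\lambda_r)}\bigr).
\end{equation}
The quantity $M_m^i/(p_mi(i-1))$ is a martingale as $i$ decreases. For $i>r$ its
increments and its total conditional variance are $O(\lambda_r/\mu_r)$. So the
second condition for goodness fails with probability $e^{-\Omega(\lambda_r)}$.

Next, condition on a given vertex $v$ surviving to size $r$. This only requires
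each $a$ to be uniform among the other vertices. Put $d=p_mr$ and consider
$c^i_{vm}/(i-1)$. Its initial distance from $p_m$ is
$o\bigl(\lambda_r(1+\sqrt d\,)/r\bigr)$. By~\eqref{marginal}, its total drift is
$O\bigl(\lambda_r^7\mu_r^{-1/2}(1+\sqrt d\,)/r\bigr)$. Its increments are
$O(1/r)$, and its total conditional variance is
$O\bigl((d+\lambda_r(1+\sqrt d\,))/r^2\bigr)$. Hence the first condition fails
for $v$ with probability $e^{-\Omega(\lambda_r)}$. As $v$ survives with
probability $r/n$, this proves~\eqref{fail}.

Since $\mu_r\ge r^\theta/2$ for $r\ge r_0$, the bound~\eqref{fail} remains
summable, with sum $\eps$, after multiplication by any fixed power of $r$. All
effects of stopping at size $r$, including the term
$\log h(\cv^r)\le O(r^2)$, are bounded by such a power. We omit them below.

Put $B=\gamma(\cv)-\Pi$ and $\bar\gamma^r=\Pi+(r/n)B$. By Lemma~\ref{step}(c) and
goodness, $(\gamma^r-\bar\gamma^r)/r$ has drift $O(\mu_r^{-1/3}r^{-2})$ in the
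step from size $r$. In the greedy process its conditional variance is
$O(\mu_r^{-9/10}r^{-3})$. Therefore
\begin{equation}\label{track}
 \|\E_{\rm true}(\gamma^r-\bar\gamma^r)\|=O(\mu_r^{-1/3}),\qquad
 \E_{\rm greedy}\|\gamma^r-\bar\gamma^r\|^2=O(\mu_r^{-2/3}).
\end{equation}
Let $f(\gamma)=\tr\gamma^2-\tr\gamma$. As $\Pi B=B$ and $\|B\|=O(\mu^{1/100})$,
\[
 \sum_{r=r_0+1}^n\frac{f(\bar\gamma^r)}{2r}
 =\sum_{r=r_0+1}^n\Bigl(\frac{\tr B}{2n}+\frac{r\tr B^2}{2n^2}\Bigr)
 =\frac{\tr B}2+\frac{\tr B^2}4+o(1)=\Theta+o(1).
\]
By Lemma~\ref{step}(a), the step from size $r$ changes $\sum\log\rho$ by
$-f(\gamma^r)/(2r)$, plus a martingale difference of variance
$O(\mu_r^{-1/2}/r)$, plus an error of mean size $O(\mu_r^{-1/4}/r)$. Note that
$\sum_{r>r_0}\mu_r^{-c}/r=O(\mu_{r_0}^{-c})$ for fixed $c>0$, and that the
gradient of $f$ is $O(\lambda_r^2)$ at $\gamma^r$ and at $\bar\gamma^r$. Now (a)
follows from~\eqref{track} and Markov's inequality.

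Since $f$ is convex, it lies above its tangent at $\bar\gamma^r$.
So~\eqref{track} also gives $\E_{\rm true}\sum\log\rho\le-\Theta+\eps$. Finally,
$\E_{\rm true}\log(\Pr_{\rm true}/\Pr_{\rm greedy})\ge0$, and (b) follows
from~\eqref{change}.
\end{proof}

\subsection{Rare colours}

We show that Theorem~\ref{rare} follows from Theorem~\ref{colour} for $|D|$
colours. Let $l\in D$ be the most frequent colour. Form a profile $\cv^\circ$ by
changing every colour in $R$ to $l$. The number of simple $R$-coloured graphs $H$
with the prescribed degrees is
$S_R\prod_{m\in R}\bigl((M_m-1)!!/\prod_vc_{vm}!\bigr)$. Each has the same number
$e=O(n^{2\theta})$ of edges, and
\[
 \frac{\Kt(\cv)}{\Kt(\cv^\circ)}\sim p_l^{\,e}
   \prod_{m\in R}\frac{(M_m-1)!!}{\prod_vc_{vm}!}.
\]
It therefore suffices to show, for each $H$, that
$(1+o(1))\,p_l^{\,e}\,\Kt(\cv^\circ)e^{-\Theta_D}$ colourings with profile
$\cv^\circ$ give colour $l$ to all edges of $H$.

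Make greedy steps from $\cv^\circ$, deleting the $O(n^{2\theta})$ non-isolated
vertices of $H$ in a fixed order. Every profile which arises satisfies the
assumptions of Lemma~\ref{step} with $\lambda=n^{3\theta}$ and
$\mu=\Omega(n^{1000\theta})$. By that lemma, $\prod\rho=1+o(1)$, the value of
$\Theta$ stays within $o(1)$ of $\Theta_D$, and all edges of $H$ receive colour
$l$ with probability $(1+o(1))p_l^{\,e}$. Theorem~\ref{colour} gives
$h=e^{-\Theta_D+o(1)}$ for the final profile. Summing the first identity
in~\eqref{change} over these trajectories only gives the required count.

\subsection{Proof of Theorem~\ref{colour}}

We use induction on $q$, the case $q=1$ being trivial. By passing to a
subsequence, we may assume that $p$ converges.

\medskip\noindent\emph{Case 1: $p_*=\min_mp_m\to0$.}
Assume also that $\log(p_m/p_*)/\log(1/p_*)\to a_m$ for each $m$. Let
$R=\{m:a_m=0\}$ and $D=C\setminus R$, both of which are nonempty. Fix
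$\theta\le\min\{\eta/10,10^{-3}\}$ with $1000\theta<\min_{m\in D}a_m$, and put
$r_0=\lceil p_*^{-1/(2-\theta)}\rceil$. Then $\mu_{r_0}\sim r_0^\theta\to\infty$
and $r_0/n=O(\mu^{-9/20})$, so Lemma~\ref{many} applies with $\eps=o(1)$. On
$\good$ the profile $\cv^{r_0}$ satisfies the hypotheses of Theorem~\ref{rare},
which is available by induction as $|D|<q$.

For the upper bound, note that $S_R\le1$, that $\Theta_D$ is a convex function of
$\gamma$, and that $\Theta_D=o(1)$ at $\gamma=\Pi$. Bounding $\Theta_D$ below by
its tangent at $\Pi$, we obtain $\log h(\cv)+\Theta\le o(1)$ from
Lemma~\ref{many}(b).

For the lower bound, suppose that $\good$ holds and $\gamma^{r_0}=\Pi+o(1)$. Then
$\Theta_D=o(1)$ at size $r_0$. Also, for $m,l\in R$,
\[
 \sum_v\frac{c_{vm}c_{vl}-\delta_{ml}c_{vm}}{\sqrt{M_mM_l}}
   =\gamma_{ml}-\delta_{ml}+\sqrt{d_md_l}=o(1)
\]
at size $r_0$, where $\delta_{ml}$ is the Kronecker symbol. So the expected
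number of loops and double edges in the pairing of $R$ is $o(1)$, and $S_R\to1$.
Now \eqref{change} and Lemma~\ref{many}(a) give $h(\cv)\ge(1-o(1))e^{-\Theta}$.

\medskip\noindent\emph{Case 2: every $p_m$ has a positive limit.}
Let $p$ now denote the limit. Take $r_0=L$ to be a large constant, so that
$\eps=O(L^{-1/10})+o(1)$.

First, every good profile of size $L$ is realised by a colouring. To see this,
colour $K_L$ randomly with probabilities $p$. With positive probability all
colour degrees are within $O(L^{0.51})$ of their targets, and any two vertices
are joined by $\Omega(L)$ paths of length $2$ and by $\Omega(L^2)$ walks of
length $3$ with any prescribed colours. (For walks, the two vertices may
coincide.) Fix a colour $l$, and correct the other colours $m$ in turn.
Exchanging $m$ and $l$ on an alternating path of length $2$ cancels two unit
errors of opposite sign, and doing so on a walk of length $3$ cancels two of the
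same sign. The total error in each colour is even, so $O(L^{1.51})$ exchanges
suffice. We choose interior vertices which have been used fewer than $L^{3/4}$
times, so that the supply of paths persists.

By~\eqref{change} and Lemma~\ref{many}(a), it follows that
$h(\cv)\ge e^{-\Theta-O(1)}$. Hence a random colouring of $K_n$ with
probabilities $p$ has profile $\cv$ with probability $e^{-o(n^2)}$. By the
bounded differences inequality, with probability $1-e^{-\Omega(n^2)}$ each
colouring of $K_L$ appears in it with its expected frequency, up to any fixed
error. Therefore, in the true process without stopping, the law of $\cv^L$ tends
to
\[
 \sigma(\cv')=K(\cv')\prod_mp_m^{M'_m/2}.
\]
The measure $\tilde\sigma(\cv')=\Kt(\cv')\prod_mp_m^{M'_m/2}$ is also a
probability measure. It is the law of the profile of a random $(L-1)$-regular
pairing whose pairs are coloured independently. Sum the second identity
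in~\eqref{change} over the trajectories described in Lemma~\ref{many}(a). This
gives
\[
 1-\eps\le h(\cv)e^{\Theta+\eps}\,\E_{\rm true}\frac1{h(\cv^L)},\qquad
 \E_{\rm true}\frac1{h(\cv^L)}\to\sum_{\cv':\,K(\cv')>0}\tilde\sigma(\cv')\le1 .
\]
Letting $L\to\infty$, we obtain the lower bound $h(\cv)\ge(1-o(1))e^{-\Theta}$.

Lemma~\ref{many}(b) gives
\begin{equation}\label{upper}
 \log h(\cv)+\Theta\le\E_\sigma\max\{\log h,0\}+\eps .
\end{equation}
With $L$ fixed, this shows that $h=O(1)$ for all profiles in the present case.
Now let $L\to\infty$. Under $\tilde\sigma$, given the colour totals, the colours
are arranged uniformly on the half-edges. So with probability $1-o(1)$ the
profile is $L^{1/200}$-balanced and has $\gamma=\Pi+o(1)$, whence
$\sigma/\tilde\sigma=h\ge1-o(1)$ by the lower bound. As both are probability
measures, $h\to1$ in $\sigma$-probability. Under $\sigma$ the profile belongs to
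the present case, and so $h=O(1)$, except with probability
$\exp(-L^{\Omega(1)})$. Together with~\eqref{crude}, this shows that the
expectation in~\eqref{upper} tends to $0$ as $L\to\infty$. The proofs of
Theorems~\ref{colour} and~\ref{rare} are complete.\qed

\section{From colourings to multigraphs}\label{s:multigraphs}

Regard the multiplicities as colours, so that $C=J$. Let $\mathcal T$ be the set
of types $c$ with $(k-\sum_mmc_m)/2\in J^*$. Then
\[
 G=\sum_{\cv\in\mathcal T^n}K(\cv),\qquad
 P(\xi)=\sum_{c\in\mathcal T}\binom Nc\xi^c .
\]

\begin{lemma}\label{balanced}
All but a fraction $o(1)$ of the multigraphs have a $\log^3n$-balanced profile.
On such profiles $h=O(1)$.
\end{lemma}

\begin{proof}
Fix vertices $u\ne w$ in a uniformly random multigraph. Condition on everything
except the order within each pair $(a_{uv},a_{wv})$, for $v\ne u,w$. For $m<l$,
let $y_{ml}$ be the number of pairs equal to $\{m,l\}$, and let $D_{ml}$ be the
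excess of one order over the other. The $D_{ml}$ are independent sums of $y_{ml}$
random signs, conditioned on an equation $\sum(l-m)D_{ml}=t$ with $t=O(1)$.

This equation has a solution with $|D_{ml}|\le y_{ml}$ and
$D_{ml}\equiv y_{ml}\pmod2$. A solution minimising $\sum|D_{ml}|$ is bounded,
since otherwise two large terms of opposite sign could both be reduced by even
amounts. So the conditioning event has probability at least $n^{-O(1)}$. By
Hoeffding's inequality, $|D_{ml}|\le\sqrt{y_{ml}}\log n$ for all $m,l$, except
with probability $n^{-\omega(1)}$. As $y_{ml}\le c_{um}+c_{wm}$, we obtain
$|\sqrt{c_{um}}-\sqrt{c_{wm}}|\le q\log n$. A union bound proves the first claim.

For any profile, one of the values $\theta=10^{-4i}$, $1\le i\le q+1$, has no
$M_m$ in $(n^{2\theta},n^{1000\theta})$. The second claim then follows from
Theorem~\ref{rare}.
\end{proof}

By homogeneity we may integrate over the sphere $|\xi|^2=nN$, and we do so for
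the rest of this section. If $M$ has sum $nN$, then $\langle\xi^M\rangle$ equals
$\prod_m(M_m-1)!!/(nN-1)!!$ when all $M_m$ are even, and is zero otherwise. For
even $M\ge2e$, with $e$ a bounded vector,
\begin{equation}\label{lower}
 \langle\xi^{M-2e}\rangle\sim
 \frac{\langle\xi^M\rangle}{\prod_m(M_m-1)(M_m-3)\cdots(M_m-2e_m+1)} .
\end{equation}
Let $P_*$ be the maximum of $P$ on this sphere, and put
$I^+=\langle P(\xi^+)^n\rangle$. If $\xi^*\ge0$ is a maximiser, then
$P(\xi)^n\ge\frac12P_*^n$ whenever $\xi\ge(1-n^{-3})\xi^*$, and these points have
relative measure $n^{-O(1)}$. Hence $I^+=n^{O(1)}\Phi^n$. Define the \emph{bulk}
\[
 \bulk=\{\xi:\ |P(\xi)|^n\ge e^{-\log^2n}P_*^n\}.
\]
The complement of $\bulk$ contributes $n^{-\omega(1)}I^+$ to $\langle|P|^n\rangle$.
This remains true if boundedly many factors $P$ are replaced by derivatives of
bounded order.

Everything we need about the bulk comes from one inequality. For all
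$\zeta\in\mathbb{C}^J$,
\begin{equation}\label{max}
 |P(\zeta)|\le P_*\bigl(|\zeta|^2/(nN)\bigr)^{N/2}
   \le P_*\exp\bigl((|\zeta|^2-nN)/(2n)\bigr).
\end{equation}
For $\xi\in\bulk$, put $F(w)=e^{-\xi\cdot w/\sqrt n}P(\xi+\sqrt n\,w)/P(\xi)$.
Then $F(0)=1$ and $|F(w)|\le(1+O(n^{-1}\log^2n))\,e^{|w|^2/2}$. By Cauchy's
estimates, every fixed derivative of $F$ is bounded near $0$. Taking $w$ real of
length $n^{-1/2}\log n$ then gives $\nabla F(0)=O(n^{-1/2}\log n)$. Consequently
\begin{equation}\label{derivs}
 \gamma(\xi)=O(1),\qquad n\,\partial_mP/P=\xi_m+O(\log n),\qquad
 \partial^\alpha P/P=O(n^{-|\alpha|/2}),
\end{equation}
where the last bound holds for bounded multi-indices $\alpha$ supported on
colours with $|\xi_m|\le\sqrt n$.

For $\xi\ge0$, define measures on $\mathcal T$ by
$\nu_\alpha(c)=\binom Nc[c]_\alpha\,\xi^{c-\alpha}/P(\xi)$, where
$[c]_\alpha=\prod_m[c_m]_{\alpha_m}$. The total mass of $\nu_\alpha$ is
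$\partial^\alpha P/P$, so $\nu_0$ is a probability measure. Put
$\bar d_m=\xi_m^2/n$. Call $c$ \emph{typical} if
$|c_m-\bar d_m|\le(1+\bar d_m^{1/2})\log^2n$ for all $m$. Say that $\xi$ has a
\emph{gap} if $J=R\cup D$, where $\xi_m^2<n^\theta$ for $m\in R$ and
$\xi_m^2>n^{2000\theta}$ for $m\in D$. Here $0<\theta\le10^{-4}$ is fixed. Let
\[
 H=\bigl(n\,\partial_m\partial_lP/P\bigr)_{m,l\in R},\qquad
 \Lambda_R(\xi)=\tfrac12\tr H+\tfrac14\tr H^2,
\]
and define $\Theta_D(\xi)$ from $\gamma(\xi)$ as in Section~\ref{s:colouring}.

\begin{lemma}\label{bulk}
Let $\xi\in\bulk$.
\begin{itemize}\itemsep=0pt
\item[(a)] If $\xi\ge0$ and $\alpha$ is bounded, the atypical types have
$\nu_\alpha$-measure $n^{-\omega(1)}$.
\item[(b)] Let $\xi\ge0$. Give boundedly many vertices arbitrary typical types,
and the others independent types from $\nu_0$. With probability
$1-n^{-\omega(1)}$, the array $\cv$ is $\log^3n$-balanced,
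$M_m=\xi_m^2+O((1+\xi_m)\log^4n)$ for all $m$, and
$\gamma(\cv)_{ml}=\gamma(\xi)_{ml}+o(1)$ whenever $\xi_m^2,\xi_l^2\ge n^\theta$.
\item[(c)] If $\xi$ has a gap, then $\Lambda_R(\xi)=O(1)$ and
$W(\xi)=\exp\bigl(-\Theta_D(\xi^+)-\Lambda_R(\xi)\bigr)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $P$ has nonnegative coefficients,
$\partial^\alpha P(\zeta)\le\alpha!\,P(\zeta+\one)$ for $\zeta\ge0$, where $\one$
is the all-ones vector. Let $\zeta$ be $\xi$ with $\xi_m$ multiplied by $e^t$,
where $|t|=1/(1+\bar d_m^{1/2})$. Then~\eqref{max} gives
\[
 \sum_ce^{t(c_m-\bar d_m)}\nu_\alpha(c)
 =O(1)\exp\bigl(\bar d_m(e^{2t}-1)/2-t\bar d_m\bigr)=O(1),
\]
and (a) follows by Markov's inequality.

(b) Under $\nu_0$ we have $\E c_m=\xi_m\partial_mP/P$ and
\begin{equation}\label{cov}
 \operatorname{Cov}(c_m,c_l)=\delta_{ml}\E c_m
    +\xi_m\xi_l\,\partial_m\partial_l\log|P| .
\end{equation}
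The claims follow from~\eqref{derivs}, part (a) and Bernstein's inequality.

(c) Let $\xi=\sigma\xi^+$ coordinatewise, with $\sigma\in\{\pm1\}^J$. Then
$\xi^+\in\bulk$. Under the measure $\nu_0$ for $\xi^+$, the sign $\sigma^c$ has
mean $P(\xi)/P(\xi^+)$. So it is constant except with probability
$O(n^{-1}\log^2n)$. Formula~\eqref{cov} also holds at $\xi$, if expectations are
weighted by this sign. Using (a), we conclude that
$\gamma(\xi)_{ml}=\sigma_m\sigma_l\,\gamma(\xi^+)_{ml}+o(1)$ for $m,l\in D$.

By~\eqref{derivs}, $H=O(1)$ and $\gamma_R=I+H+o(1)$. Hence
$\frac14(\tr\gamma_R^2-|R|)=\Lambda_R+o(1)$. Finally, for $m\in R$ and $l\in D$,
part (a) gives
\[
 |\xi_l\,\partial_m\partial_lP-\bar d_l\,\partial_mP|
 \le(1+\bar d_l^{1/2})\log^2n\;\partial_mP(\xi^+)+n^{-\omega(1)}P(\xi^+).
\]
With~\eqref{derivs}, this shows that
$\gamma(\xi)_{ml}=O\bigl(n^{\theta/2}(1+\bar d_l^{1/2})\log^2n/|\xi_l|\bigr)=o(1)$.
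Adding the blocks of $\tr\gamma^2$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\xi\ge0$ on the sphere with density proportional to $P(\xi)^n$, and then
choose $n$ independent types from $\nu_0$. Let $\mathcal E$ be the event that all
$M_m$ are even. On $\mathcal E$ we have $\Kt(\cv)=I^+\Pr(\cv)$. By
Lemmas~\ref{balanced} and~\ref{bulk}(b),
\[
 G/I^+=\E\bigl(\one_{\mathcal E}\,\one_{\rm balanced}\,h(\cv)\bigr)+o(1).
\]
Fix $\eps>0$. The intervals $[n^\theta,n^{2000\theta}]$ for $\theta=10^{-4i}$ are
disjoint. So for one of these $\theta$, with $i\le\lceil q/\eps\rceil$, the
vector $\xi$ has a gap with probability at least $1-\eps$.

For $R\subset J$, let $f_R(\cv)$ equal $e^{-\Theta_D}$ if $\cv$ is
$\log^3n$-balanced and satisfies the hypotheses of Theorem~\ref{rare} with this
$R$, and $0$ otherwise. Let $f_R(\xi)$ equal $e^{-\Theta_D(\xi^+)}$ if $\xi$ has
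a gap with this $R$, and $0$ otherwise. Then
\begin{equation}\label{split}
 G/I^+=\sum_R\E\bigl(\one_{\mathcal E}f_R(\cv)S_R(\cv)\bigr)+O(\eps)+o(1).
\end{equation}
Call a loop, or a pair of parallel edges, a \emph{defect}. Let $X$ be the number
of defects in the random pairing of the colours in $R$, so that
$S_R=\Pr(X=0\mid\cv)$. We claim that, for each fixed $j\ge0$,
\begin{equation}\label{moments}
 \E\bigl(\one_{\mathcal E}f_R(\cv)[X]_j\bigr)
 =\langle\one_\bulk P^nf_R\Lambda_R^{\,j}\rangle/I^++O_j(\eps)+o(1).
\end{equation}

The union of $j$ defects is an $R$-coloured multigraph $U$ of minimum degree at
least $2$. Suppose that it has $u$ vertices, with colour degrees $\alpha_v$, and
$e_m$ edges of colour $m$. Given $\cv$, the expected number of its copies on
specified vertices is a constant depending on $U$, multiplied by
\[
 \prod_v[c_v]_{\alpha_v}\Big/\prod_m(M_m-1)(M_m-3)\cdots(M_m-2e_m+1).
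\]
By~\eqref{lower}, we may replace this by $\prod_v[c_v]_{\alpha_v}\xi^{-\alpha_v}$
inside the expectation. In other words, the vertices of $U$ receive the measures
$\nu_{\alpha_v}$.

By Lemma~\ref{bulk}(a,b), the factor $f_R(\cv)$ allows us to assume that
$\xi_m\le\sqrt n$ for $m\in R$. Then~\eqref{derivs} shows that the total mass,
summed over all choices of vertices, is $O(n^{u-\sum e_m})$. This is $o(1)$
unless the $j$ defects are vertex-disjoint, and it is always bounded. So
Lemma~\ref{bulk}(b) lets us replace $f_R(\cv)$ by $f_R(\xi)$, with error
$O_j(\eps)+o(1)$. Now write $\one_{\mathcal E}=2^{-q}\sum_\sigma\sigma^M$, summed
over $\sigma\in\{\pm1\}^J$, and sum over the types. This produces the integral of
$f_RP^{n-u}\prod_v\partial^{\alpha_v}P$ over the whole sphere. Summed over
positions and colours, a loop contributes the factor $\frac12\tr H$ and a double
edge contributes $\frac14\tr H^2$. This proves~\eqref{moments}.

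The Bonferroni inequalities give
$|\one_{X=0}-\sum_{j<j_0}(-1)^j[X]_j/j!|\le[X]_{j_0}/j_0!$. Also $|\Lambda_R|\le A$
on the support of $\one_\bulk f_R$, for a constant $A$. Substituting
\eqref{moments} into~\eqref{split} and using Lemma~\ref{bulk}(c), we obtain
\[
 G/I^+=\langle P^nW\rangle/I^++O(A^{j_0}/j_0!)+O_{j_0}(\eps)+o(1).
\]
Let $n\to\infty$, then $\eps\to0$, and then $j_0\to\infty$. This proves the first
statement. If $n$ is even, the integrand $P^nW$ is nonnegative, and
$W=\Omega(1)$ on $\bulk$ by~\eqref{derivs}. The positive orthant alone therefore
contributes $\Omega(I^+)$, and the remaining statements follow.
\end{proof}

\section{Comparison to the na\"\i ve model}\label{s:naive}

We return to the unit sphere. The denominator of $\langle\cdot\rangle$ has two
peaks, and is asymptotic to $2(2\pi/(nN))^{(q-1)/2}$.

\begin{proof}[Proof of Theorem~\ref{universal}]
Integrating over the circle $t=\sqrt z\,e^{i\theta}$ gives
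\begin{equation}\label{fourier}
 P(\xi)=\frac{A}{2\pi}\int_{-\pi}^{\pi}
   \Bigl(\sum_m\xi_m\psi_me^{i(m-\kappa_1)\theta}\Bigr)^{\!N}\varphi^*(\theta)\,d\theta,
\end{equation}
where $A=z^{-k/2}J(z)^{N/2}J^*(z)$. By~\eqref{zdef}, $\varphi^*$ is the
characteristic function of a bounded random variable with mean zero. Let $l$
maximise $\pi_l$. Then $\kappa_2$ has the same order as $\sum_{m\ne l}\pi_m$, and
$N\kappa_2=\Omega(\log^2n)$. By the hypothesis on common multiplicities, the
modulus of $\sum_m\pi_me^{im\theta}$ is at most $\exp(-\Omega(\kappa_2\theta^2))$
near $\theta=0$, and its $N$th power is $n^{-\omega(1)}$ elsewhere.

Define the unit vector $e$ by $e_m=\psi_m(m-\kappa_1)/\sqrt{\kappa_2}$. It is
orthogonal to $\psi$. Substitute $\theta=u/\sqrt{N\kappa_2}$ in~\eqref{fourier}.
Dominated convergence gives $P(\psi)\sim A(2\pi N\kappa_2)^{-1/2}$ and, uniformly
for bounded $y\in\mathbb{C}^J$,
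\begin{equation}\label{local}
 e^{-\sqrt N\,y\cdot\psi}\,\frac{P(\psi+y/\sqrt N)}{P(\psi)}
 =\exp\bigl(-\tfrac12(y\cdot\psi)^2-\tfrac12(y\cdot e)^2\bigr)+o(1).
\end{equation}

Next we locate the bulk. For a real unit vector $\xi=\sigma\xi^+$, the sum
in~\eqref{fourier} has modulus at most $\xi^+\cdot\psi=1-\frac12|\xi^+-\psi|^2$.
So $N|\xi^+-\psi|^2=O(\log n)$ on the bulk, and hence $|\xi_m|\sim\psi_m$ for
common $m$. For such $\xi$ the integrand is at most
\[
 \exp\Bigl(-\tfrac12N|\xi^+-\psi|^2
  -\Omega(N)\sum_m|\xi_m|\psi_m\,|\sigma_me^{im\theta}-\sigma_le^{il\theta}|^2\Bigr).
\]
This is $n^{-\omega(1)}$ unless the phases $\sigma_me^{im\theta}$ of the common
multiplicities nearly agree. By hypothesis, that forces $\theta$ to be near $0$
or $\pi$, and the signs of the common multiplicities to be $\pm1$ throughout or
$\pm(-1)^m$ throughout. The maps $\xi\mapsto-\xi$ and $\xi_m\mapsto(-1)^m\xi_m$
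preserve $P^nW$, since $nN$ and $kn$ are even. So there are four equal peaks. At
the one near $\psi$, the same bound gives
$|P(\xi)|=O(P(\psi))\exp(-\Omega(N|\xi-\psi|^2))$.

Hence this part of the bulk lies within $O(N^{-1/2})$ of $\psi$,
and~\eqref{local} applies. By Cauchy's estimates it may be differentiated. It
shows that $\gamma=I-\psi\psi^T-ee^T+o(1)$, so that $W\to e^{1/4}$. It also shows
that, in the variable $y$, the Hessian of $\log P$ along the sphere is
$-(I+ee^T)+o(1)$. By Laplace's method,
$\langle P^nW\rangle\sim\frac42\cdot2^{-1/2}e^{1/4}\Phi^n$ and
$\langle P(\xi^+)^n\rangle=O(\Phi^n)$. The first formula follows from
Theorem~\ref{main}.

Now let $k/n$ tend to an interior limit. Put
$\varphi(\theta)=\sum_m\pi_me^{i(m-\kappa_1)\theta}$. By~\eqref{fourier},
$\partial_mP(\psi)/(N\psi_mP(\psi))$ is the average of
$e^{i(m-\kappa_1)\theta}/\varphi(\theta)$ with the complex weight
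$\varphi^N\varphi^*$. With this weight, $\theta$ and $\theta^2$ have averages
$-i\kappa_3/(2N\kappa_2^2)$ and $1/(N\kappa_2)$, up to $o(1/N)$, and higher terms
contribute $o(1/N)$. So the average is $1-Q(m)/(2N\kappa_2)+o(1/N)$, where
\[
 Q(m)=(m-\kappa_1)^2-\kappa_2-(m-\kappa_1)\kappa_3/\kappa_2 .
\]
The gradient of $\log P$ along the sphere at $\psi$, in the variable $y$, is
therefore $g+o(N^{-1/2})$ with $g_m=-\psi_mQ(m)/(2\kappa_2\sqrt N)$. This vector
is orthogonal to $e$. Hence
\[
 n\log\frac{\Phi}{P(\psi)}=\frac n2\,|g|^2+o(1)
 =\frac{\kappa_4+2\kappa_2^2-\kappa_3^2/\kappa_2}{8\kappa_2^2}+o(1),
\]
which gives the second formula.

Finally, regard $\kappa_2$ as a function $V$ of $\kappa_1$. Then
$\kappa_4/\kappa_2^2-\kappa_3^2/\kappa_2^3=V''$. Let $a$ be the least positive
element of $J$, and let $s=\max J$. If $V''$ is constant, then
$V=a\kappa_1(1-\kappa_1/s)$. Solving $z\,d\kappa_1/dz=V$ gives
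$J(z)=(1+cz^a)^{s/a}$ for some $c>0$. As all nonzero coefficients of $J(z)$ equal
$1$, we must have $s=a$. Since $\gcd J=1$, this means that $J=\{0,1\}$, and in
that case $V''=-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transition}]
Here $d=\Theta(n^{1/3})$. Summing over the number $2j$ of triple edges at a
vertex gives
\[
 P=P_0\sum_{j\ge0}w_j\frac{x^{2j}}{(2j)!},\qquad
 P_0=\binom Nd\xi_0^{N-d}\xi_2^d,\qquad
 x^2=\frac{[d]_3\,\xi_0\xi_3^2}{(N-d+1)\,\xi_2^3},
\]
where $w_0=w_1=1$, $0\le w_j\le1$, and $w_j\to1$ for each fixed $j$. By
Theorem~\ref{main} for simple graphs, $R(n,d)\sim e^{1/4}\langle P_0^n\rangle$,
the integral being over a circle.

Put $\xi_3=y/\sqrt N$ and
$(|\xi_0|,|\xi_2|)=(1-y^2/N)^{1/2}(\cos\alpha,\sin\alpha)$, where
$\alpha=\arcsin\sqrt{d/N}+v/\sqrt N$. In the notation of~\eqref{fourier} we have
$|P(\xi)|\le A(\xi^+\cdot\psi)^N$, while $\max P_0=\Omega(A/\sqrt d\,)$ by
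Stirling's formula. So $y,v=O(\sqrt{\log n}\,)$ on the bulk. In that range,
\begin{align*}
 \log\frac{|P_0|}{\max P_0}&=-(1+o(1))v^2-\tfrac12y^2+O(y^4/n),\\
 x^2&=\pm\beta y^2\bigl(1+O(|v|/\sqrt d+d/n)\bigr),
\end{align*}
where the sign is that of $\xi_0\xi_2$. The sum over $j$ is at most $\cosh|x|$ in
modulus, and equals $\cosh x+o(1)$ for bounded complex $x$. Part (c) follows at
once from $G=n^{O(1)}\Phi^n$.

If $b\le1$, the bulk has $y,v=o(1)$. There
$\gamma=\operatorname{diag}(0,0,1\pm\beta)+o(1)$, so
$W\sim e^{1/4}e^{\mp\beta/2-\beta^2/4}$. The logarithm of the sum over $j$ is
$\frac12x^2-(\frac1{12}+o(1))x^4$. The coupling term $O(y^2|v|/\sqrt d\,)$ is
$o(v^2+y^4)$, and $ny^2d/n=o(1+ny^4)$. Integrating over $v$, we obtain
\[
 \frac G{R(n,d)}\sim\frac12\sum_\pm e^{\mp\beta/2-\beta^2/4}\sqrt{\frac n{2\pi}}
 \int\exp\Bigl(-\tfrac12n(1\mp\beta)y^2-\bigl(\tfrac1{12}+o(1)\bigr)ny^4\Bigr)dy .
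\]
This gives (a) directly, and (b) on rescaling $y$ by $n^{-1/4}$.

The point $\psi$ has $y\to\sqrt b$ and $v\to0$. The derivative of
$\log\cosh(\sqrt b\,y)-y^2/2$ at $y=\sqrt b$ is $\sqrt b\,(\tanh b-1)<0$. So
$\Phi/P(\psi)$ tends to a limit greater than $1$, which proves the last
statement.
\end{proof}

The function in part (c) is the free energy of the Curie--Weiss model, and the
quartic integral in part (b) is its critical limit law~\cite{EN}. The reason is
that the triple edges must form a graph with all degrees even, as in the
high-temperature expansion of the Ising model on $K_n$.

\end{document}
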